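\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\D{{\mathcal D}}
\newcommand\T{{\mathcal T}}

\title[From $k$-triangulations to Dyck paths]{From $k$-triangulations to non-crossing Dyck paths by switching edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the $k$-triangulations of a convex
$n$-gon are in bijection with the $k$-tuples of non-crossing Dyck paths of
semilength $n-2k$. The case $k=2$ is a theorem of Elizalde. The bijection applies
a fixed sequence of involutions to the set of edges, after which the paths can be
read off directly. The proof uses no generating trees, pipe dreams or tableaux,
and it does not assume that all $k$-triangulations have the same size.
\end{abstract}

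\maketitle

\section{Introduction}

The triangulations of a convex $n$-gon and the Dyck paths of semilength $n-2$ are
both counted by the Catalan number $C_{n-2}$. Each family has a version with a
parameter $k$. A \emph{$k$-triangulation} is a set of diagonals that contains no
$k+1$ pairwise crossing ones, and is maximal under inclusion with this property.
A \emph{$k$-fan} is a tuple $(P_1,\dots,P_k)$ of Dyck paths of the same
semilength in which each path lies weakly above the next. Jonsson \cite{Jon}
showed that the number of $k$-triangulations of the $n$-gon is
$\det(C_{n-i-j})_{i,j=1}^k$. This determinant also counts the $k$-fans of
semilength $n-2k$ \cite{DCV}, and he asked for a bijective explanation. We will
prove the following.

\begin{theorem}\label{th:main}
For all $k\ge1$ and $n>2k$, the map $\Psi$ of Section~\ref{sec:bij} is a
bijection from the $k$-triangulations of a convex $n$-gon to the $k$-fans of
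semilength $n-2k$. In particular, it matches $2$-triangulations with pairs
$(P,Q)$ of Dyck paths of semilength $n-4$ such that $P$ lies weakly above $Q$.
\end{theorem}

The first bijection for $k=2$ was found by Elizalde \cite{Eli}, who compared two
generating trees. Nicol\'as \cite{Nic} gave a simpler one, also for $k=2$.
Serrano and Stump \cite{SS} settled the general case, and Rubey \cite{Rub}
extended their construction. Their proof passes through reduced pipe dreams and
flagged tableaux. It relies on Knutson and Miller's description of pipe dreams
and on the Edelman--Greene correspondence.

The work closest to ours is that of Poznanovi\'c and Yan \cite{PY}. They give a
bijection between the $01$-fillings of two polyominoes that differ by an exchange
of adjacent rows, preserving the length of the longest chain. They do not treat
maximal fillings, but one can deduce a bijection like the one above from their
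result and the theorem \cite{DKM,Nak} that all $k$-triangulations of the $n$-gon
have the same size. The idea of exchanging rows is theirs, and our basic move is
in essence their shift of ``problem cells''. We simplify this route in three
ways. First, their map, which is defined in three cases, is replaced with a
single involution on all graphs. Second, the case analysis at the center of their
proof is replaced with one intersection of two lattice paths
(Lemma~\ref{lemma:paths}), a device that is standard in sequence alignment
\cite{Tis}. Third, we show directly that the move preserves maximality
(Lemma~\ref{lemma:max}), so the theorem of \cite{DKM,Nak} becomes a consequence.
Our proof of Theorem~\ref{th:main} uses none of the results cited above.

Section~\ref{sec:bij} defines $\Psi$. Section~\ref{sec:Dyck} identifies fans with
maximal graphs that avoid large nestings, and Section~\ref{sec:why} completes the
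proof. Section~\ref{sec:more} records two consequences.

\subsection{Notation}

Fix $k\ge1$ and $n>2k$, and let $m=n-2k$. Number the vertices of the polygon
$1,\dots,n$ in cyclic order. An \emph{edge} is a pair $(a,b)$ with
$1\le a<b\le n$, with \emph{left endpoint} $a$ and \emph{right endpoint} $b$. A
\emph{graph} is a set of edges. Edges $(a_1,b_1),\dots,(a_t,b_t)$ form a
\begin{align*}
&\text{\emph{$t$-crossing} if}&& a_1<\dots<a_t<b_1<\dots<b_t,\\
&\text{\emph{$t$-nesting} if}&& a_t<\dots<a_1<b_1<\dots<b_t.
\end{align*}
The word \emph{maximal} always refers to inclusion. We add the sides of the
polygon to every $k$-triangulation, so that $k$-triangulations are the maximal
graphs with no $(k+1)$-crossing. Their set is denoted $\T^{(k)}_n$.

Our Dyck paths go from $(0,0)$ to $(m,m)$ with steps $N=(0,1)$ and $E=(1,0)$,
staying in the region $y\ge x$. The set of $k$-fans of such paths is denoted
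$\D^{(k)}_m$.

\section{The bijection}\label{sec:bij}

Let $1\le j<c<n$, and let $G$ be any graph. Call a vertex $b>c$ \emph{blocked} if
$(j,b)$ forms a $(k+1)$-nesting together with $k$ edges of $G$ whose left
endpoints are less than $c$. Here $(j,b)$ need not belong to $G$. The
\emph{switch} $\tau_{j,c}$ acts on $G$ as follows.
\begin{itemize}
\item For each $b>c$ that is not blocked, if exactly one of $(j,b)$ and $(c,b)$
belongs to $G$, replace it with the other.
\end{itemize}
The edges of a nesting have distinct left endpoints, so the set of blocked
vertices does not depend on the edges with left endpoint $j$ or $c$. Hence
$\tau_{j,c}$ is an involution on the set of all graphs.

Let $T\in\T^{(k)}_n$. The first part of the bijection applies to $T$ the switches
\begin{equation}\label{eq:order}
\tau_{1,2};\quad \tau_{1,3},\tau_{2,3};\quad \tau_{1,4},\tau_{2,4},\tau_{3,4};
\quad\dots;\quad \tau_{1,n-1},\dots,\tau_{n-2,n-1},
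\end{equation}
in this order. Call the resulting graph $\Phi(T)$.

The second part reads $\Phi(T)$ as a fan. Let $O$ be the set of edges $(a,b)$
with $a+b\le 2k$ or $a+b\ge 2n-2k+2$. For
$\mathbf P=(P_1,\dots,P_k)\in\D^{(k)}_m$, put
$$\Gamma(\mathbf P)=O\cup\bigcup_{i=1}^k
\{(x+i,\ y+2k+1-i):\ (x,y)\text{ is a lattice point of }P_i\}.$$
We define $\Psi(T)$ to be the fan $\mathbf P$ such that
$\Gamma(\mathbf P)=\Phi(T)$. Concretely, among the edges of $\Phi(T)\setminus O$
with a given sum of endpoints, the $i$-th longest gives a point of $P_i$. To
invert $\Psi$, apply the switches to $\Gamma(\mathbf P)$ in the opposite order.

For example, take $k=2$ and $n=7$, and write $ab$ for $(a,b)$. Let $T$ consist of
all edges except $25$, $26$ and $47$. The first six switches change the missing
edges as follows.
$$\begin{array}{c|cccccc}
T&\tau_{1,2}&\tau_{1,3}&\tau_{2,3}&\tau_{1,4}&\tau_{2,4}&\tau_{3,4}\\ \hline
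25&15&35&25&25&25&25\\
26&16&36&26&26&46&36\\
47&47&47&47&17&17&17
\end{array}$$
When $\tau_{2,4}$ is applied, vertex $5$ is blocked by the edges $16$ and $34$,
so $25$ remains missing. The remaining switches have no effect. Thus $\Phi(T)$ is
the union of $O=\{12,13,57,67\}$ and the two sequences
$$14,15,16,26,27,37,47\qquad\text{and}\qquad 23,24,34,35,45,46,56,$$
which gives $\Psi(T)=(NNENEE,\ NENENE)$.

The next two sections show that $\Psi$ is well defined and bijective.

\section{Nestings and non-crossing Dyck paths}\label{sec:Dyck}

The following correspondence is well known (see \cite{Jon,Kra}). We include a
proof.

\begin{prop}\label{prop:fans}
The map $\Gamma$ is a bijection from $\D^{(k)}_m$ to the set of maximal graphs
with no $(k+1)$-nesting.
\end{prop}

\begin{proof}
A nesting that contains $(a,b)$ has at most $a-1$ edges outside $(a,b)$ and at
most $(b-a+1)/2$ others. This is fewer than $k$ in total if $a+b\le 2k$. By
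symmetry, no edge of $O$ belongs to a $(k+1)$-nesting.

Give the edge $(a,b)$ the coordinates $t=a+b-2k-1$ and $h=b-a-1$. The edges not
in $O$ become the integer points with
$$0\le t\le 2m,\qquad h\equiv t \pmod 2,\qquad 0\le h\le \min(t,2m-t)+2(k-1),$$
and $(t,h)$ is nested inside $(t',h')$ exactly when
\begin{equation}\label{eq:nest}
h'-h\ge|t'-t|+2.
\end{equation}
Regard a Dyck path as the function that sends $x+y$ to $y-x$. Then
$\Gamma(\mathbf P)\setminus O$ consists of the $k$ curves $h=P_i(t)+2(k-i)$, each
strictly above the next. So $\Gamma$ is injective, and all the graphs
$\Gamma(\mathbf P)$ have the same size. By \eqref{eq:nest}, a nesting meets each
curve at most once, so these graphs have no $(k+1)$-nesting. It now suffices to
show that every graph $G$ with no $(k+1)$-nesting is contained in one of them.

We peel off the curves from the top. Start with $F_1=G\setminus O$ and
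$P_0(t)=\min(t,2m-t)$. Let $1\le i\le k$, and suppose that $F_i$ lies weakly
below $P_{i-1}+2(k-i)$ and has no $(k-i+2)$-nesting, as is the case for $i=1$.
Let $P_i$ be the pointwise maximum of the function $t\bmod 2$ and the functions
$$h'-2(k-i)-|t-t'|,\qquad (t',h')\in F_i.$$
All of these have steps $\pm1$, have the parity of $t$, and are at most
$P_{i-1}$. Hence $P_i$ is a Dyck path weakly below $P_{i-1}$, and $F_i$ lies
weakly below the curve $P_i+2(k-i)$. Remove the points of this curve from $F_i$
to obtain $F_{i+1}$. By parity, $F_{i+1}$ lies weakly below $P_i+2(k-i-1)$.

Suppose that $F_{i+1}$ has a $(k-i+1)$-nesting, with outermost edge $(t,h)$. Then
$h\ge2(k-i)$ by \eqref{eq:nest}, so $P_i(t)\ge h-2(k-i)+2\ge2$. The maximum
defining $P_i(t)$ therefore comes from some $(t',h')\in F_i$, and this point
satisfies \eqref{eq:nest}. Adding it gives a $(k-i+2)$-nesting in $F_i$, a
contradiction. So the induction continues, and $F_{k+1}$ has no $1$-nesting. It
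is thus empty, which means that $G\subseteq\Gamma(P_1,\dots,P_k)$.
\end{proof}

\section{Why do the switches turn crossings into nestings?}\label{sec:why}

Draw the edge $(a,b)$ as a square in row $a$ and column $b$. The columns increase
from left to right, but the rows $1,\dots,n-1$ may be stacked in any order. A
choice of order is called a \emph{board}. For $1\le s<n$, let
$$R_s=\{(a,b):a\le s<b\}.$$
A \emph{chain} on a board is a sequence of squares, all in the same $R_s$, each
strictly below and strictly to the right of the previous one. A graph is
\emph{free} on the board if it contains no chain of $k+1$ squares. If the rows
read $1,\dots,n-1$ from the top, chains are crossings. If they read
$n-1,\dots,1$, chains are nestings.

To pass from the first of these boards to the second, raise row $2$ to the top,
then row $3$, and so on, one position at a time. The pairs of rows that get
exchanged are those in \eqref{eq:order}, in the same order. Just before rows
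$j<c$ are exchanged, the rows read
\begin{equation}\label{eq:board}
c-1,\dots,j+1,\quad j,\ c,\quad j-1,\dots,1,\quad c+1,\dots,n-1.
\end{equation}

Fix $j<c$ and write $\tau=\tau_{j,c}$. Let $B$ and $B'$ be the boards before and
after this exchange, \emph{in either order}. Two facts are clear from
\eqref{eq:board}. A set that misses row $j$ or row $c$ is a chain on $B$ if and
only if it is a chain on $B'$. Also, on both boards, the chains in the sets $R_r$
with $r<c$ are exactly the nestings whose left endpoints are less than $c$.

\begin{lemma}\label{lemma:paths}
Let $j\le r<c\le s$, and let $X$ be a set of squares outside rows $j$ and $c$.
Suppose that, on one of the two boards,
\begin{itemize}
\item $(j,p)$ and $k$ squares of $X$ form a chain in $R_r$, and
\item $(c,p)$, $(j,q)$ and $k-1$ squares of $X$ form a chain in $R_s$.
\end{itemize}
Then $(j,q)$ and $k$ squares of $X$ form a chain in $R_r$, or $(c,p)$ and $k$
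squares of $X$ form a chain in $R_s$.
\end{lemma}

\begin{proof}
Collapse rows $j$ and $c$ to a horizontal line $L$. By \eqref{eq:board}, the sets
$R_r$ and $R_s$ become rectangles $W$ and $V$ that meet $L$, possibly of height
zero. Every column of $V$ is a column of $W$, and every row of $W$ is a row of
$V$. These properties, and chains, are preserved by a half-turn of the picture.
We may therefore assume that column $p$ is to the left of column $q$.

Write the two chains as $U\cup\{(j,p)\}\cup D$ and
$U'\cup\{(c,p),(j,q)\}\cup D'$, with $U,U'$ above $L$ and $D,D'$ below it. Both
$U$ and $U'$ are to the left of column $p$. Consider lattice paths with east,
south and southeast steps. Draw such a path $\gamma$ from the point of $L$ on the
right side of column $p$ to the lower right corner of $W$, whose southeast steps
cross precisely the squares of $D$. Draw $\gamma'$ in the same way from the point
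of $L$ on the right side of column $q$ to the lower right corner of $V$, through
the squares of $D'$.

The path $\gamma$ starts to the left of $\gamma'$, and it reaches the right side
of $V$ weakly above the end of $\gamma'$. So the two paths meet. Distinct steps
can meet only at their endpoints, so the paths share a lattice point. Exchange
their portions after that point. One new path goes from column $q$ to the corner
of $W$, and the other goes from column $p$ to the corner of $V$. Let $Y$ and $Y'$
be the sets of squares that they cross, so that $|Y|+|Y'|=|D|+|D'|$. Then
$$U\cup\{(j,q)\}\cup Y\qquad\text{and}\qquad U'\cup\{(c,p)\}\cup Y'$$
are chains in $R_r$ and $R_s$, respectively. Together they use $k+(k-1)$ squares
of $X$, counted with multiplicity, so one of them uses at least $k$.
\end{proof}

\begin{lemma}\label{lemma:free}
If $G$ is free on $B$, then $\tau(G)$ is free on $B'$.
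\end{lemma}

\begin{proof}
The graphs $G$ and $\tau(G)$ agree in blocked columns, and they have the same set
$X$ of squares outside rows $j$ and $c$. Since $G$ is free, neither graph
contains a square $(j,b)$ with $b$ blocked. Suppose that $C\subseteq\tau(G)$ is a
chain of $k+1$ squares on $B'$, contained in $R_s$.

If $s<c$, then $C$ is a nesting and a chain on $B$, so it has a square not in
$G$. This square must be $(j,b)$ for some $b>c$. But then $C$ shows that $b$ is
blocked, which is impossible.

Now let $s\ge c$. The set $R_s$ occupies the same positions on both boards. In an
unblocked column, the switch undoes the exchange of the rows, so $\tau(G)$ on
$B'$ occupies the same positions as $G$ on $B$. The same is true outside rows $j$
and $c$. As $G$ is free, $C$ must therefore contain a square $(c,p)$ with $p$
blocked, and this square belongs to $G$. If $C$ missed row $j$, it would be a
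chain of $G$ on $B$. So $C$ also contains a square $(j,q)$, and $q$ is not
blocked.

Apply Lemma~\ref{lemma:paths} to the nesting that blocks $p$ and to $C$. Its
first alternative says that $q$ is blocked, and its second says that $G$ is not
free on $B$. Both are false.
\end{proof}

\begin{lemma}\label{lemma:max}
If $G$ is a maximal free graph on $B$, then $\tau(G)$ is a maximal free graph on
$B'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:free}, $\tau(G)$ is free on $B'$. Let $G'\supseteq\tau(G)$ be
free on $B'$, and put $H=\tau(G')$. By the same lemma with the boards
interchanged, $H$ is free on $B$. It is enough to show that $G\subseteq H$, for
then $G=H$ and so $G'=\tau(G)$.

A switch only moves squares between rows $j$ and $c$ within a column. So $H$
contains all squares of $G$ outside these two rows, and in each column it has at
least as many squares in these two rows as $G$ does. Suppose that $G\setminus H$
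meets the upper of the two rows on $B$, and let $e$ be its leftmost square there.
By the count in the column of $e$, the square $f$ just below $e$ belongs to $H$
and not to $G$. As $G$ is maximal, $f$ forms a chain with $k$ squares of $G$.
Each of them lies either outside the two rows, or in the upper row to the left of
$e$. Hence they all belong to $H$, contradicting that $H$ is free. If
$G\setminus H$ meets the lower row, take its rightmost square there and argue
symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each switch is an involution, so by Lemma~\ref{lemma:max} it is a bijection
between the maximal free graphs on two consecutive boards. Hence $\Phi$ is a
bijection from $\T^{(k)}_n$ to the set of maximal graphs with no
$(k+1)$-nesting. By Proposition~\ref{prop:fans}, $\Psi=\Gamma^{-1}\circ\Phi$ is a
bijection from $\T^{(k)}_n$ to $\D^{(k)}_m$.
\end{proof}

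\section{Two consequences}\label{sec:more}

Switches preserve the number of edges. Since $|O|=2k(k-1)$, every
$k$-triangulation has
$$2k(k-1)+k(2m+1)=k(2n-2k-1)$$
edges, sides included. This is the theorem of \cite{DKM,Nak}.

Switches also preserve the number of edges with each right endpoint. Let $k=2$,
$\Psi(T)=(P,Q)$ and $5\le b\le n-2$. The edges of $\Gamma(P,Q)$ with right
endpoint $b$ correspond to the points of $P$ at height $y=b-4$ and the points of
$Q$ at height $y=b-3$. So the number of diagonals $(a,b)\in T$ with $a<b-2$
equals the number of east steps of $P$ at height $b-4$ plus the number of east
steps of $Q$ at height $b-3$. Elizalde's bijection satisfies the same relation
\cite[Section~5]{Eli}. We have not determined whether the two bijections
coincide.

\end{document}
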